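\documentclass{article}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{definition}{\begin{trivlist}\item[]{\bf Definition} }{\end{trivlist}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\g{{\mathfrak g}}
\def\so{{\mathfrak{so}}}
\def\td{{\mathrm{td}}}
\def\SH{{\mathrm{SH}}}
\def\V{\widetilde{V}}

\begin{document}

\title{The exact cohomological bound on the second Betti number in hyperk{\"a}hler dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a closed simply-connected almost complex manifold cohomologically hyperk{\"a}hler if its cohomology ring and Chern classes obey the Fujiki, Looijenga-Lunts-Verbitsky, Hodge-Riemann, Riemann-Roch, and Hitchin-Sawon constraints. We prove that such a manifold of real dimension twelve with second Betti number $b$ exists if and only if $3\leq b\leq 26$, and that each of these values is taken by infinitely many rational homotopy types.
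\end{abstract}

\section{Introduction}

Beauville and Guan~\cite{guan} showed that $b_2\leq 23$ for irreducible compact hyperk{\"a}hler fourfolds, using only the cohomology ring and Salamon's relation~\cite{salamon}. Sawon~\cite{sawon} carried this approach to complex dimension six by means of the Lie algebra action of Looijenga and Lunts~\cite{ll} and Verbitsky~\cite{verbitsky}. He again obtained $23$, provided that the exterior powers $\Lambda^k$ of the standard representation with $k\geq 4$ are absent from the cohomology. Green, Kim, Laza, and Robles~\cite{gklr} conjectured a restriction of this kind in all dimensions, and Kim and Laza~\cite{kl} deduced bounds from it. The aim, through Huybrechts' theorem~\cite{huybrechts}, was finiteness of the number of diffeomorphism types.

Recent progress has come from geometry. Fu, Wang, Wang, and Zheng~\cite{fwwz} removed Sawon's hypothesis using inequalities from Segre classes on isotropic Grassmann bundles. The SYZ conjecture was proved by OpenAI~\cite{openai} and by Engel and Mauri~\cite{em}; with~\cite{efgms} this gives finiteness when $b_2\geq 5$. Fu, Wang, and Zheng~\cite{fwz} proved $b_2\leq 23$ in dimensions at least twenty, and Engel and Marquand~\cite{emq} report on a classification for $b_2\geq 5$. The arguments through Lagrangian fibrations need an isotropic class, so they do not reach $b_2=3$, nor $b_2=4$ in general.

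How much of this can cohomology see? In this article we answer the question for $b_2$ in dimension six. We take the standard constraints on the cohomology ring and Chern classes as axioms, and show that they force $b_2\leq 26$, with no hypothesis on the representations that occur (Theorem~\ref{upper}). Conversely, every $b_2$ from $3$ to $26$, and every rational quadratic form of signature $(3,b_2-3)$, is realized by a closed simply-connected almost complex manifold satisfying the axioms (Theorem~\ref{exist}). Thus Sawon's hypothesis does not follow from these constraints, and neither does the bound $23$. When $b_2=3$ or $4$ there are infinitely many examples with the Chern numbers of the Hilbert scheme of three points on a K3 surface, so no further condition on Chern numbers can yield finiteness. In higher dimensions we show that the ring structure and Salamon's relation alone impose no bound on $b_2$ (Theorem~\ref{higher}).

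We should be clear about what is not proved. We do not decide whether genuine hyperk{\"a}hler sixfolds with $b_2=3$ or $4$ exist, or whether they are finite in number. For genuine sixfolds the bound $26$ is weaker than that of~\cite{fwwz}. Our results determine the reach of the cohomological method; they do not advance the classification itself.

\section{Dimension four}

We first list the constraints, in any dimension. Let $(V,q)$ be a rational quadratic space of signature $(3,b-3)$. Put
$$\V=\Q\alpha\oplus V\oplus\Q\beta\qquad\mbox{and}\qquad\g=\so(\V),$$
where $\alpha$ and $\beta$ are isotropic, orthogonal to $V$, and $q(\alpha,\beta)=-1$. Let $h\in\g$ act on the three summands by $-2$, $0$, and $2$. For $v\in V$ define $e_v\in\g$ by $\alpha\mapsto v$, $u\mapsto q(v,u)\beta$ for $u\in V$, and $\beta\mapsto 0$. The $e_v$ commute. If $q(v)\neq 0$ then $e_v$ and $h$ belong to an $\mathfrak{sl}_2$-triple, and these triples generate $\g$.

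\begin{definition}
Let $H=\bigoplus_{k=0}^{4n}H^k$ be a rational Poincar{\'e} duality algebra with $H^0=\Q$, $H^1=0$, and fundamental class $\int$. We say that $H$ is of {\em hyperk{\"a}hler type\/} if $V=H^2$ carries a form $q$ as above such that the following hold.
\begin{enumerate}[(1)]
\item $\int v^{2n}$ is a fixed positive multiple of $q(v)^n$.
\item $H$ is a $\g$-module, on which $e_v$ is multiplication by $v$, $h$ is $k-2n$ on $H^k$, and $\so(V)$ acts by derivations.
\item There are a positive plane $P\subset V_{\R}$ and a positive vector $\omega\perp P$ as follows. Take the element of $\so(V_{\C})$ with eigenvalues $\pm2$ on $P_{\C}$ and $0$ on $P^{\perp}$, and let $H^{p,q}\subset H^{p+q}_{\C}$ be its $(p-q)$-eigenspace. These spaces form Hodge structures with $p,q\geq0$, and $\omega$ satisfies the Hodge-Riemann relations. For $p\leq 2n$, the number $h^{p,0}$ is $1$ if $p$ is even and $0$ if $p$ is odd.
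\end{enumerate}
A closed simply-connected almost complex $4n$-manifold $M$ is {\em cohomologically hyperk{\"a}hler\/} if $\mathrm{H}^*(M,\Q)$ is of hyperk{\"a}hler type and in addition:
\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item The odd rational Chern classes vanish, and $\chi^p:=\sum_q(-1)^qh^{p,q}$ equals $\int\mathrm{ch}(\Lambda^pT^*)\td$ for every $p$.
\item $\int\td^{1/2}>0$, and $\td^{1/2}$ is annihilated by the stabilizer in $\g$ of $\delta=\alpha+r\beta$ for some rational $r>0$.
\end{enumerate}
\end{definition}

Irreducible compact hyperk{\"a}hler manifolds satisfy all five conditions. Condition (1) is Fujiki's relation~\cite{fujiki} and (2) is the theorem of~\cite{ll,verbitsky}. Salamon's relation
\begin{equation}
\label{salamon}
\sum_k(-1)^k\bigl(3(k-2n)^2-n\bigr)b_k=0
\end{equation}
is derived from (4) and the symmetries of the Hodge numbers. The inequality in (5) is due to Hitchin and Sawon~\cite{hs}. The invariance in (5) says that the structure sheaf is atomic; see Markman~\cite{markman} and Beckmann~\cite{beckmann}.

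Let $\langle\ ,\ \rangle$ be the form induced by $q$ on tensor powers of $\V$. The submodule of $H$ generated by $1$ is the space $\SH\subset\mathrm{Sym}^n\V$ of harmonic tensors, with $1=\alpha^n$. Through the operators $e_v$ it is a quotient ring of $\mathrm{Sym}\,V$, and the relations begin in $\mathrm{Sym}^{n+1}V$ (see~\cite{ll,verbitsky}).

The invariants in $\SH$ of the stabilizer of $\delta$ are spanned by the harmonic part $t_0$ of $\delta^n$, whose component in degree zero is $1$. Writing $q^{\vee}\in\mathrm{Sym}^2\V$ for the dual form, we have
$$t_0=\delta^2-\frac{q(\delta)}{b+2}q^{\vee}\quad(n=2)\qquad\mbox{and}\qquad t_0=\delta^3-\frac{3q(\delta)}{b+4}\delta q^{\vee}\quad(n=3).$$
The components of $t_0$ lie in degrees divisible by four, where the intersection pairing is a fixed multiple of $\langle\ ,\ \rangle$. Since $q(\delta)=-2r$ and $q(\alpha,\delta)=-r$, it follows that
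\begin{equation}
\label{norm}
\frac{\int t_0^2}{\int t_0}=\frac{\langle t_0,\delta^n\rangle}{\langle t_0,\alpha^n\rangle}=\frac{4(b+1)}{b+2}\quad(n=2),\qquad \frac{8(b+1)}{b+4}\quad(n=3).
\end{equation}

In dimension four these conditions already give the familiar answer.

\begin{theorem}[Beauville, Guan~\cite{guan}]
A cohomologically hyperk{\"a}hler manifold of real dimension eight has $b_2\leq 8$ or $b_2=23$.
\end{theorem}

\begin{proof}
Write $b=b_2$. Relation~(\ref{salamon}) reads $b_4=46+10b-b_3$, and $b_4\geq\binom{b+1}{2}$, so $b\leq 23$. Also $\int c_4=48+12b-3b_3$. From $\int\td=3$ we get
$$\int\td^{1/2}=\frac78-\frac{1}{3456}\int c_4\geq\frac{248-b}{288}.$$
Now write $\td^{1/2}=t_0+t_1$ with $t_1$ orthogonal to $\SH$. Then $t_1$ is a primitive $(2,2)$-class, so $\int t_1^2\geq 0$. By~(\ref{norm}),
$$3\geq\frac{4(b+1)}{b+2}\int\td^{1/2}.$$
Together the two inequalities say that $(b-8)(b-23)\geq 0$.
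\end{proof}

\section{Dimension six}

Let $n=3$, and write $b=b_2$ and $m=b-2$. When the odd Chern classes vanish, the Riemann-Roch formulae for $\chi^0$, $\chi^1$, and $\chi^2$ can be inverted (see~\cite{thesis}):
\begin{equation}
\label{chern}
\begin{aligned}
\textstyle\int c_2^3&=7272\chi^0-184\chi^1-8\chi^2,\\
\textstyle\int c_2c_4&=1368\chi^0-208\chi^1-8\chi^2,\\
\textstyle\int c_6&=36\chi^0-16\chi^1+4\chi^2.
\end{aligned}
\end{equation}
Define
$$S=-34\chi^0+14\chi^1-2\chi^2-\chi^3\qquad\mbox{and}\qquad R=987\chi^0+19\chi^1+\chi^2.$$
Since $\int c_6=\sum(-1)^p\chi^p$, the remaining Riemann-Roch formula is equivalent to $S=0$; this is Salamon's relation. The quantity $R$, which we take from~\cite{fwwz}, satisfies
$$\int\td^{1/2}=\int\frac{31c_2^3-44c_2c_4+16c_6}{967680}=\frac{R}{5760}.$$

Both $S$ and $R$ make sense for any $\g_{\C}$-module, and they are additive. Let $W$ be an irreducible summand of $H_{\C}$ other than $\SH$, with highest weight $(\lambda_0,\lambda_1,\ldots)$. Then $W$ meets $H^{p,q}$ for $p+q=6-2\lambda_0$ and $p-q=2\lambda_1$. As $H^0\oplus H^1\oplus H^2\subset\SH$ and $h^{3,0}=0$, we have $\lambda_0\leq\frac32$ and $\lambda_1\leq 1$. Therefore, as in~\cite{sawon}, $W$ is one of the following.
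\begin{itemize}
\item An exterior power $\Lambda^k=\Lambda^k\V$ with $0\leq k<\frac m2+2$.
\item One of the two halves of $\Lambda^k$ with $k=\frac m2+2$. These are exchanged by a reflection that preserves the bigrading, so each contributes half as much as $\Lambda^k$.
\item A spin or half-spin module $\Sigma$.
\item The module $\Sigma'$ obtained from $\V\otimes\Sigma$ by removing its spin summand.
\end{itemize}

Measure bidegrees from the centre $(3,3)$. Then $\V$ has dimension $m$ in bidegree $(0,0)$ and dimension one in each of the four bidegrees $(\pm1,\pm1)$. The module $\Sigma$ has the same dimension $u$ in each of $(\pm1,0)$ and $(0,\pm1)$. This determines all the Hodge numbers, and gives Table~\ref{modules}. There $A_j=\binom mj$, and $\chi^0$ is $4$ for $\SH$ and $0$ otherwise.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\chi^1$ & $\chi^2$ & $\chi^3$\\
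\hline
$\SH$ & $-3m$ & $m^2+m+4$ & $-3m-\binom{m+2}{3}$\\
$\Lambda^k$ & $-A_{k-2}$ & $2A_{k-1}+2A_{k-3}$ & $-A_k-4A_{k-2}-A_{k-4}$\\
$\Sigma$ & $0$ & $-u$ & $2u$\\
$\Sigma'$ & $2u$ & $-(m+3)u$ & $2(m+1)u$\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|}
\hline
 & $S$ & $R$\\
\hline
$\SH$ & $\frac16(b+6)(b^2-21b-70)$ & $m^2-56m+3952$\\
$\Lambda^k$ & $A_k-4A_{k-1}-10A_{k-2}-4A_{k-3}+A_{k-4}$ & $2A_{k-1}-19A_{k-2}+2A_{k-3}$\\
$\Sigma$ & $0$ & $-u$\\
$\Sigma'$ & $32u$ & $(35-m)u$\\
\hline
\end{tabular}
\end{center}
\caption{Contributions of the modules that can occur}
\label{modules}
\end{table}

For $k=0,\ldots,4$ the values of $S(\Lambda^k)$ are, as in~\cite{sawon},
\begin{equation}
\label{small}
1,\quad b-6,\quad \frac{b^2-13b+2}{2},\quad \frac{b(b^2-21b+26)}{6},\quad \frac{b(b-1)(b^2-29b+66)}{24}.
\end{equation}
The obstacle in~\cite{sawon} is that $S(\Lambda^k)$ is negative for larger $k$. Such a summand also makes a very negative contribution to $R$, and this allows us to exclude it.

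\begin{theorem}
\label{upper}
A cohomologically hyperk{\"a}hler manifold of real dimension twelve has $b_2\leq 26$.
\end{theorem}

\begin{proof}
Suppose that $b\geq 27$, so $m\geq 25$, and put $D=S-3R$. We claim that $D(W)\geq 0$ for every irreducible summand $W\neq\SH$, and that $D(W)\geq 10\binom m3$ if $W$ is contained in $\Lambda^k$ with $k\geq 5$.

For $\Lambda^0$, $\Lambda^1$, $\Sigma$, and $\Sigma'$ the values of $D$ are $1$, $m-10$, $3u$, and $(3m-73)u$, all positive. For $2\leq k\leq\frac m2+2$ we have
$$D(\Lambda^k)=A_k-10A_{k-1}+47A_{k-2}-10A_{k-3}+A_{k-4}.$$
Set $x=A_{k-1}/A_{k-2}=(m-k+2)/(k-1)$, so that $x>0.9$. Then
$$\frac{A_k}{A_{k-2}}=x^2-\frac{x^2+x}{k}\qquad\mbox{and}\qquad\frac{A_{k-3}}{A_{k-2}}\leq\frac1x,$$
and therefore
$$\frac{D(\Lambda^k)}{A_{k-2}}\geq x^2-\frac{x^2+x}{k}-10x+47-\frac{10}{x}.$$
For $k=2$, $3$, and $4$ we have $x\geq 25$, $x\geq 12$, and $x>7$, respectively, and the right-hand side is positive in these ranges.

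For $k\geq 5$ the right-hand side is at least $Q(x)-10/x$, where $Q(x)=0.8x^2-10.2x+47$. Now $Q>14$ everywhere, and $Q>26$ for $x\leq 2.5$. Hence $Q(x)-10/x\geq 10$ for all $x>0.9$. Moreover $A_{k-2}\geq\binom m3$, and $A_{k-2}\geq 2\binom m3$ when $k=\frac m2+2$. This proves the claim.

Conditions (4) and (5) give $S(H)=0$ and $R(H)>0$, so $D(H)<0$. Since $S(\SH)>0$, summing over the other summands gives
$$\sum_{W\neq\SH}D(W)<3R(\SH)=3(m^2-56m+3952)<10\binom m3.$$
By the claim, no summand is contained in $\Lambda^k$ with $k\geq5$. The values~(\ref{small}) are positive for $b\geq 27$, and $S$ is non-negative on $\Sigma$ and $\Sigma'$. Hence $S(H)\geq S(\SH)>0$, a contradiction.
\end{proof}

We turn to the converse. The first step is to construct rings, which we do for arbitrary $n\geq 3$. Let $W\subset\V^{\otimes k}$ be a $\g$-submodule, graded by $2n+h$; all its degrees are even. For rational $\nu>0$ define a pairing on $W$ by
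\begin{equation}
\label{pairing}
(a,a')=(-1)^{k+\deg(a)/2}\,\nu\,\langle a,a'\rangle.
\end{equation}
We call $\nu$ the {\em scale\/} of $W$. This pairing is symmetric and $\so(V)$-invariant, and each $e_v$ is self-adjoint for it.

\begin{lemma}
\label{ring}
Let $N$ be a direct sum of such modules, concentrated in degrees at least $4n/3$. Give $H=\SH\oplus N$ the orthogonal sum of the pairings~(\ref{pairing}), with any scales. Let $\Psi$ be an $\so(V)$-invariant symmetric trilinear form on $N^{4n/3}$, extended by zero to $N$. Then $H$ is an algebra of hyperk{\"a}hler type with $\int aa'=(a,a')$ and $\int yy'y''=\Psi(y,y',y'')$ for $y,y',y''\in N$.
\end{lemma}

\begin{proof}
The degrees of $N$ lie between $4n/3$ and $8n/3$. So $\mathrm{Sym}^{n+1}V$ acts on $N$ by zero, and $N$ is a module over the ring $\SH$. For $s,s',s''\in\SH$ and $y,y',y''\in N$, define a symmetric trilinear form $\Phi$ on $H$ by
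$$\Phi(s,s',s'')=(ss',s''),\qquad\Phi(s,s',y)=0,$$
$$\Phi(s,y,y')=(sy,y'),\qquad\Phi(y,y',y'')=\Psi(y,y',y'').$$
Define the product by $(aa',a'')=\Phi(a,a',a'')$. It is graded and commutative, it has unit $1$, and it extends the action of $\SH$.

Associativity means that $(a_1a_2,a_3a_4)$ is symmetric in its four arguments. We may assume that they are homogeneous of total degree $4n$, and that each lies in $\SH$ or in $N$. If none lies in $N$, symmetry is associativity of $\SH$. If exactly one does, the expression vanishes in every order. If two do, it equals $(ss'y,y')$ in every order. If three do, the fourth has degree zero, and symmetry is that of $\Psi$. Four cannot, for reasons of degree.

Condition (1) holds because $e_v^{2n}\alpha^n=2^{-n}(2n)!\,q(v)^n\beta^n$. Condition (2) holds because $\Phi$ is $\so(V)$-invariant. On $N$ we have $|p-q|\leq 2n/3<p+q$, so only $\SH$ contributes to $h^{p,0}$, and it gives the required values.

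It remains to check the Hodge-Riemann relations, and we do so for any $P$ and $\omega$. Let $C=i^{p-q}$, let $w$ be the Weyl element of the $\mathfrak{sl}_2$-triple of $\omega$, and put $\theta=wC$. On $\V_{\R}$ this is $-1$ on the positive four-space spanned by $P$, $\omega$, and $\alpha-\frac12q(\omega)\beta$, and $+1$ on the negative definite complement. Hence $(-1)^k\langle a,\theta a\rangle>0$ for every non-zero $a\in\V_{\R}^{\otimes k}$. If $a$ is primitive of degree $d$ then $\theta a=\omega^{2n-d}Ca/(2n-d)!$. By~(\ref{pairing}) we conclude that $(-1)^{d/2}(a,\omega^{2n-d}Ca)>0$, as required.
\end{proof}

To pass from rings to manifolds we use the almost complex version of the realization theorem of Sullivan~\cite{sullivan} and Barge~\cite{barge}. We state it in the case that we need, for the formal rational space with cohomology $H$.

\begin{theorem}[Milivojevi{\'c}~\cite{milivojevic}]
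\label{realize}
Let $H$ be a rational Poincar{\'e} duality algebra of dimension $12$ with $H^0=\Q$ and $H^1=0$. Let $c_i\in H^{2i}$ be classes with $c_1=0$ and formal roots $x_1,\ldots,x_6$. Suppose that:
\begin{enumerate}[(a)]
\item the intersection form on $H^6$ is equivalent over $\Q$ to $\sum\pm y_i^2$, and its signature is the $L$-genus computed from the $c_i$;
\item $\int c_6$ is the Euler characteristic of $H$;
\item the Chern numbers are integers satisfying Stong's congruences~\cite{stong}. That is, $\int F\td\in\Z$ for every integer polynomial $F$ in the elementary symmetric functions of the $e^{x_i}-1$, and $\int G\td\in2\Z$ for every integer polynomial $G$ in those of the $e^{x_i}+e^{-x_i}-2$.
\end{enumerate}
Then there is a closed simply-connected almost complex manifold with rational cohomology $H$, fundamental class $\int$, and Chern classes $c_i$.
\end{theorem}

We can now prove our main result.

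\begin{theorem}
\label{exist}
Let $3\leq b\leq 26$. Every rational quadratic form $q$ of signature $(3,b-3)$ is the form of a cohomologically hyperk{\"a}hler manifold of real dimension twelve. In particular, there are infinitely many rational homotopy types of such manifolds with $b_2=b$, all with the same Hodge and Chern numbers.

If $b=3$ or $4$ we may require the Chern numbers to be those of the Hilbert scheme of three points on a K3 surface. Alternatively, we may require $b_4$ to be arbitrarily large.
\end{theorem}

\begin{proof}
{\em Step 1: the module.} We look for
$$H=\SH\oplus(\Lambda^1)^{\oplus c}\oplus(\Lambda^2)^{\oplus d}\oplus(\Lambda^4)^{\oplus e}\oplus(\Lambda^0)^{\oplus f}$$
such that
\begin{equation}
\label{need}
c\geq1,\qquad f\geq4,\qquad S(H)=0,\qquad 0<R(H)<2880\,\frac{b+4}{b+1}.
\end{equation}
For $3\leq b\leq 23$ take $c=1$, $d=e=0$, and
$$f=\tfrac16(b+6)(70+21b-b^2)-(b-6)\geq 3b+30.$$
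Then $S=0$ and $R=m^2-56m+3954>0$. The upper bound on $R$ is equivalent to $m^3-53m^2+906m+3222<8640$, and this cubic stays below $8300$ for $1\leq m\leq 21$.

Table~\ref{choices} gives solutions for $b=24$, $25$, and $26$. It also gives second solutions for $b=3$ and $4$. These have $(\chi^0,\chi^1,\chi^2)=(4,-64,508)$, the values for the Hilbert scheme.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$b$ & $c$ & $d$ & $e$ & $f$ & $R$\\
\hline
$24$ & $1$ & $0$ & $1$ & $1214$ & $1941$\\
$25$ & $1$ & $0$ & $1$ & $676$ & $1976$\\
$26$ & $1$ & $0$ & $2$ & $310$ & $890$\\
\hline
$3$ & $190$ & $61$ & $0$ & $1610$ & $3240$\\
$4$ & $133$ & $58$ & $0$ & $1482$ & $3240$\\
\hline
\end{tabular}
\end{center}
\caption{Multiplicities satisfying~(\ref{need})}
\label{choices}
\end{table}

For $b=3$ or $4$, adding $2$ to $d$ and $19-2m$ to $c$ leaves $R$ unchanged. It lowers $S$, which we restore by increasing $f$. Repeating this makes $b_4$ as large as we please.

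\medskip
{\em Step 2: the ring and the Chern classes.} Put $A=R(H)/5760$ and $\delta=\alpha+\beta$. Give $\SH$ the scale $A$. Single out one copy of $\Lambda^1=\V$ and give it the scale
$$\nu=2-\frac{4(b+1)}{b+4}A,$$
which is positive by~(\ref{need}). Let $z\in H^4$ and $t_1\in H^4\oplus H^8$ be the vectors $\alpha$ and $\delta$ in this copy. Let $\zeta$ be the linear form giving the coefficient of $z$; it is $\so(V)$-invariant. Apply Lemma~\ref{ring} with $\Psi=\kappa\zeta^{3}$, where $\kappa\in\Q$ and the other scales are still to be chosen.

The class $t=t_0+t_1$ is annihilated by the stabilizer of $\delta$. It has constant term $1$ and lies in degrees divisible by four. So there are unique classes $c_2$, $c_4$, and $c_6$ for which $\td^{1/2}=t$, the odd Chern classes being zero. By~(\ref{norm}) and~(\ref{pairing}),
$$\int\td^{1/2}=A\qquad\mbox{and}\qquad\int\td=\int t^2=\frac{8(b+1)}{b+4}A+2\nu=4.$$
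Next, $c_2$ is the sum of $24z$ and an element of $\SH$. Hence $\int c_2^3$ is $24^3\kappa$ plus a constant, and we choose $\kappa$ so that the first equation of~(\ref{chern}) holds.

The three numbers $\int c_2^3$, $\int\td^{1/2}$, and
$$\int\td=\frac{1}{60480}\int(10c_2^3-9c_2c_4+2c_6)$$
are independent linear forms in the Chern numbers, and each now has the value prescribed by~(\ref{chern}). Therefore all of~(\ref{chern}) holds. Together with $S(H)=0$ and $\chi^p=\chi^{6-p}$ this gives condition (4). Condition (5) holds by construction.

\medskip
{\em Step 3: the manifold.} We check the hypotheses of Theorem~\ref{realize}. The Euler characteristic of $H$ is $\sum(-1)^p\chi^p$. By the Hodge-Riemann relations its signature is $\sum\chi^p$. So (4) gives (b) and the second half of (a).

By choosing their scales, we can make the trivial summands contribute any negative definite form of rank $f$ to $H^6$; this does not affect Step 2. Let $B$ be the form on their orthogonal complement in $H^6$. Let $I$ be the form $\sum\pm y_i^2$ with the rank and signature of $H^6$. The Witt class $I-B$ has signature $-f$, where $f\geq4$. Indefinite rational forms of rank at least five are isotropic, so the anisotropic representative of this class is negative definite of rank $f$. We put this form on the trivial summands. The form on $H^6$ then has the rank and Witt class of $I$, so it is isometric to $I$. This proves (a).

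The Chern numbers are integers by~(\ref{chern}). Write the roots as $\pm x_1,\pm x_2,\pm x_3$, put $z_i=e^{x_i}+e^{-x_i}-2$, and let $\pi_j$ be the $j$th elementary symmetric function of $z_1,z_2,z_3$. It begins in degree $4j$. Since
$$\bigl(1+s(e^{x_i}-1)\bigr)\bigl(1+s(e^{-x_i}-1)\bigr)=1+(s-s^2)z_i,$$
every $F$ in (c) lies in $\Z[\pi_1,\pi_2,\pi_3]$. Each $\int\pi_j\td$ is an integer combination of the $\chi^p$, because $\sum_ps^p\mathrm{ch}(\Lambda^pT^*)=\prod_i((1+s)^2+sz_i)$. The only other non-constant monomials that contribute give
$$\int\pi_1\pi_2\td=-\int c_2c_4,\qquad\int\pi_1^3\td=-\int c_2^3,$$
$$\int\pi_1^2\td=\frac1{12}\int(4c_2c_4-c_2^3)=-150\chi^0-54\chi^1-2\chi^2.$$
These are integers, and the last is even.

Every $G$ in (c) is a polynomial in the coefficients of $(1+\pi_1s+\pi_2s^2+\pi_3s^3)^2$. Modulo $2\Z[\pi_1,\pi_2,\pi_3]$ and terms of degree above twelve, it is therefore a combination of $1$ and $\pi_1^2$. Since $\int\td=4$, we see that $\int G\td$ is even. This proves (c), and Theorem~\ref{realize} produces the manifold.

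\medskip
{\em Step 4: infinitely many types.} By (1), the cohomology ring determines $q$ up to isometry and a scalar. For a prime $\ell\equiv5\pmod 8$ consider
$$q_{\ell}=\langle1,2,\ell\rangle\oplus\langle-1\rangle^{\oplus(b-3)}.$$
Both of its residue forms at $\ell$ are non-zero in the Witt group of $\mathbb{F}_{\ell}$. Indeed, one has rank one, and the other has either odd rank or non-square discriminant $\pm2$. This property is preserved by scaling, and it fails at $\ell$ for $q_{\ell'}$ when $\ell'\neq\ell$. So the forms $q_{\ell}$ are pairwise non-similar, and the corresponding cohomology rings are pairwise non-isomorphic.
\end{proof}

\begin{remark}
By Sawon's argument~\cite{sawon}, an example with $b\geq24$ must contain some $\Lambda^k$ with $k\geq4$, and ours contain only $\Lambda^4$ among these. They violate the conjecture of Green, et al.~\cite{gklr}. On the other hand, they satisfy the weaker inequality $\lambda_0+\lambda_1+\lambda_2\leq3$, which corresponds in~\cite{gklr} to Nagai's conjecture. So adding that inequality to the axioms would not lower the bound $26$.
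\end{remark}

\begin{remark}
The upper bound on $R$ in~(\ref{need}) is the strict form of the inequality of Beckmann and Song~\cite{bs}. In the construction it appears as positivity of the scale $\nu$. Our examples therefore also satisfy Jiang's inequality $\int\td^{1/2}<1$~\cite{jiang}.
\end{remark}

\section{Higher dimensions}

Theorem~\ref{upper} uses the Chern classes through the inequality $\int\td^{1/2}>0$. Some such input is necessary in every dimension from six onwards.

\begin{theorem}
\label{higher}
For every $n\geq3$ and every $b\geq3$ there is an algebra of hyperk{\"a}hler type, with top degree $4n$ and $b_2=b$, that has no odd part and satisfies Salamon's relation~(\ref{salamon}).
\end{theorem}

\begin{proof}
For a module $W$ in even degrees put $E(W)=3\,\mathrm{tr}(h^2|W)-n\dim W$. Then~(\ref{salamon}) says that $E(H)=0$.

Let $a=\lfloor n/3\rfloor$ and $\rho=\lfloor(b+2)/2\rfloor$. Let $W\subset\V^{\otimes a\rho}$ be the module of harmonic tensors for the partition with $\rho$ parts equal to $a$. It is defined over $\Q$, and its lowest degree is $2n-2a\geq4n/3$. The Casimir element acts on $W$ by $\rho a(a+b+1-\rho)$, in the normalization where it acts on $\V$ by $b+1$. As $\g_{\C}$ is simple, comparison with $\V$ gives
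$$\frac{\mathrm{tr}(h^2|W)}{\dim W}=\frac{8\rho a(a+b+1-\rho)}{(b+2)(b+1)}.$$
This equals $4a(a+\rho-1)/(2\rho-1)$ for $b$ even and $4a(a+\rho)/(2\rho+1)$ for $b$ odd. In both cases it exceeds $2a$. Since $6a\geq n$, we obtain $E(W)>0$.

The integer $3\,\mathrm{tr}(h^2|\SH)$ is divisible by $24$, and $3\,\mathrm{tr}(h^2|\V)=24$. So we can choose $c\geq0$ such that $n$ divides $E(\SH\oplus\V^{\oplus c})$. Adding $W^{\oplus e}$, with $e$ a large multiple of $n$, makes $E$ a positive multiple of $n$. Each trivial summand lowers $E$ by $n$, so we can add trivial summands until $E=0$. All the summands other than $\SH$ lie in degrees at least $4n/3$, and Lemma~\ref{ring} with $\Psi=0$ completes the proof.
\end{proof}

\begin{remark}
We do not know the analogue of Theorems~\ref{upper} and~\ref{exist} for $n\geq4$. There $H^4$ lies below degree $4n/3$, so primitive classes in $H^4$, such as the primitive part of $c_2$, are not covered by Lemma~\ref{ring}. Their products are subject to associativity conditions that are automatic in dimension six.
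\end{remark}

\end{document}
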